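\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\LL{{\mathbb L}}
\def\V{{\mathbb V}}
\def\K{{\mathbb K}}
\def\T{{\mathbb T}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\sH{{\mathsf H}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\u{{\mathfrak u}}
\def\w{{\omega}}
\def\G{{\Gamma}}
\def\ee{\mathbf{e}}
\def\ww{\mathbf{w}}
\def\Ghat{\widehat{G}}
\def\ho{{\mathrm{ho}}}
\def\bdot{{\bullet}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}

\numberwithin{equation}{section}
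\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Torelli Groups of K\"ahler Manifolds]
{Torelli Groups of Simply Connected K\"ahler Manifolds in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a closed oriented manifold. Its mapping class group
$\G_M=\pi_0\Diff^+M$ acts on $H_\bdot(M;\Z)$. The kernel of this action is the
{\em Torelli group} $T_M$, and we write $S_M$ for the image. Using homotopy
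equivalences and homotopies in place of diffeomorphisms and isotopies gives the
{\em homotopy Torelli group} $\ho T_M$. When $M$ is simply connected and
$\dim_\R M\ge5$, Sullivan \cite{sullivan} showed that $T_M$ and $\ho T_M$ are,
modulo finite subgroups, lattices in unipotent $\Q$-groups $U_M$ and $N_M$.
These fit into an extension
\begin{equation}\label{eqn:extn}
0\to D_M\to U_M\to N_M\to1,
\end{equation}
in which the {\em distortion group} $D_M$ is a quotient of
$\bigoplus_jH^{4j-1}(M;\Q)$.

For simply connected compact K\"ahler 3-folds, Hain \cite[Thm.~1]{hain}
constructed an analogue of the Johnson homomorphism and obtained surjections
\begin{equation}\label{eqn:hain}
H_1(T_M;\Q)\twoheadrightarrow H_1(\ho T_M;\Q)\twoheadrightarrow
\Hom\big(H_3(M;\Q),\Sym^2H_2(M;\Q)/\im\Delta\big),
\end{equation}
where $\Delta$ is dual to the cup product. He asked for the kernel and for a
generalization to higher dimensions, and he made two conjectures about the Hodge
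theory of $\G_M$ \cite[\S10]{hain}. In real dimension 6 there are also integral
computations, by Kreck and Su \cite{kreck-su:2} when $b_2=1$ and by Hu and Liu
\cite{hu-liu} when the homology is torsion free. In higher dimensions, Kreck and
Su \cite{kreck-su} gave examples with infinite and with finite Torelli group.

In this paper we compute $H_1(T_M;\Q)$, and the Lie algebra $\u_M$ of $U_M$, for
all simply connected compact K\"ahler manifolds of complex dimension $n\ge3$. We
find the optimal bound on the nilpotency class of $\u_M$, and we settle Hain's
conjectures.

From now on $M$ is such a manifold, coefficients are rational unless indicated,
and $A=H^\bdot(M)$. Fix $\w\in A^2$ with the hard Lefschetz property. Rational
classes of this kind exist because the property is Zariski open. Let $J_M$ be
the space of graded symmetric trilinear forms $\tau$ on $A$, supported in total
degree $2n+1$, such that
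\begin{enumerate}
\item $\tau(1,a,b)=\tau(\w,a,b)=0$;
\item $\tau(ab,c,d)+\tau(a,b,cd)$ is graded symmetric in $a,b,c,d$.
\end{enumerate}
When $n=3$ this is the right-hand term of (\ref{eqn:hain}). In
Section~\ref{sec:johnson} we use the Pontryagin classes and the triple products
of mapping tori to define homomorphisms
$$
\delta_M:T_M\to\bigoplus_jH^{4j-1}(M)\quad\text{and}\quad\tau_M:\ho T_M\to J_M.
$$

The space $J_M$ is the first term of a graded Lie algebra
$\h_M=\bigoplus_{s\ge1}\h_s$ that is obtained from the ring $A$ by linear
algebra. Namely, $\h_s$ is the Harrison cohomology of $A$ represented by maps
$A^{\otimes(s+1)}\to A$ of degree $-s$; see Section~\ref{sec:models}. We call
$s$ the {\em level}.

\begin{bigtheorem}\label{thm:main}
If $M$ is a simply connected compact K\"ahler manifold of dimension $n\ge3$,
then $D_M=\bigoplus_jH^{4j-1}(M)$ and there is a Lie algebra isomorphism
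$$
\u_M\cong D_M\times\h_M.
$$
The sequence of $S_M$-modules
$$
0\to D_M\to H_1(T_M;\Q)\to H_1(\ho T_M;\Q)\to0
$$
is exact, and $\delta_M$ is a linear splitting. There is a canonical
$S_M$-invariant decomposition
$$
H_1(\ho T_M;\Q)\cong J_M\oplus\bigoplus_{s\ge2}\h_s/[\h_M,\h_M]_s
$$
whose first component is $\tau_M$. In particular, $(\delta_M,\tau_M)$ maps
$H_1(T_M;\Q)$ onto $D_M\oplus J_M$.
\end{bigtheorem}

The identification of $\Lie N_M$ with $\h_M$ is known
\cite{sullivan,schlessinger-stasheff,block-lazarev}, and models that include the
Pontryagin classes have been given by Berglund--Madsen \cite{berglund-madsen}
and Berglund--Stoll \cite{berglund-stoll}. The new parts of
Theorem~\ref{thm:main} are the splitting of (\ref{eqn:extn}), and the
homomorphisms $\delta_M$ and $\tau_M$ together with their images. The next two
theorems determine which levels can occur.

\begin{bigtheorem}\label{thm:vanishing}
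Suppose that $2\le r\le n$ and that $b_q(M)=b_q(\P^n)$ for all $q<r$. Then
$\h_s=0$ whenever $(s+2)(r-1)>2n-2$. Consequently:
\begin{enumerate}
\item for every $M$ we have $\h_s=0$ when $s>2n-4$, and $\u_M$ has nilpotency
class at most $2n-4$;
\item if $2r>n+1$, then $(\delta_M,\tau_M)$ maps $T_M$ with finite kernel onto a
lattice in $D_M\oplus J_M$;
\item if $3r>2n+1$, then $\delta_M$ maps $T_M$ with finite kernel onto a lattice
in $D_M$.
\end{enumerate}
\end{bigtheorem}

Part (2) applies, for example, to all 4-folds with $b_2=1$. Part (3) applies to
all smooth complete intersections. It extends the rational form of the theorem
of Kreck and Su \cite[Thm.~3]{hain} to all dimensions. Part (1) is optimal:

\begin{bigtheorem}\label{thm:sharp}
Let $n\ge3$.
\begin{enumerate}
\item For each $s$ with $1\le s\le2n-4$, there is a simply connected projective
$n$-fold with $\h_s/[\h_M,\h_M]_s\ne0$.
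\item There is a simply connected projective $n$-fold for which $\u_M$ has
nilpotency class exactly $2n-4$.
\end{enumerate}
\end{bigtheorem}

For 3-folds the answer can be written in closed form. Set
$$
I_M=\ker\{\Sym^2A^2\to A^4\}\quad\text{and}\quad
K_M=\ker\{\Sym^2I_M\to\Sym^4A^2\}.
$$

\begin{bigcorollary}\label{cor:3folds}
If $n=3$, then $\h_2\cong K_M^\vee$ and
$$
H_1(T_M;\Q)\cong
\begin{cases}
H^3(M)\oplus\Hom(H_3(M),\Sym^2H_2(M)/\im\Delta)&\text{if }b_3>0,\\
K_M^\vee&\text{if }b_3=0.
\end{cases}
$$
\end{bigcorollary}

So the sequence in \cite[Question~10.4]{hain} is exact for K\"ahler 3-folds with
$b_3>0$. It is not exact for the blow-up of $\P^3$ at three points. Integral
versions of the two graded pieces of $\u_M$ for $n=3$ appear in \cite{hu-liu},
where it is also shown that the second can be infinite.

Finally, let $G_M$ be Sullivan's algebraic model of $\G_M$, recalled in
Section~\ref{sec:review}, and let $\g_M$ be its Lie algebra. By a mixed Hodge
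structure (MHS) on an affine group we mean an ind-MHS on its coordinate ring
that is compatible with the Hopf algebra structure.

\begin{bigtheorem}\label{thm:hodge}
The group $G_M$ has a natural MHS with the following properties.
\begin{enumerate}
\item The homomorphisms
$$
D_M=\bigoplus_jH^{4j-1}(M)(2j)\to G_M\quad\text{and}\quad
G_M\to\Aut\pi_q(M)_\Q
$$
are morphisms of MHS, and $\u_M=W_{-1}\g_M$. The quotient $\Gr^W_{-1}\u_M$ is an
extension of $J_M$ by $D_M$, and $\Gr^W_{-s}\u_M\cong\h_s$ when $s\ge2$.
\item If $M=M_o$ is a fiber of a smooth projective family $(M_b)_{b\in S}$ over
a smooth connected quasi-projective variety $S$, then the $\cO(G_{M_b})$ form a
direct limit of admissible variations of MHS over $S$.
\item In that case, let $\cG$ be the completion of $\pi_1(S,o)$ relative to its
action on $H^\bdot(M)$. The monodromy homomorphism $\cG\to G_M$ is a morphism of
MHS.
\end{enumerate}
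\end{bigtheorem}

This proves Conjectures 10.11 and 10.12 of \cite{hain}, with one proviso. The
negativity of weights predicted there holds for $U_M$, but can fail for the full
unipotent radical of $G_M$ (Example~\ref{ex:radical}). Questions 10.13 and 10.14
of \cite{hain} are also answered: $D_M$ is pure of weight $-1$, and the weights
that occur on $H_1(\u_M)$ in dimension $n$ are exactly $-1,\dots,-(2n-4)$.
Related uses of Hodge theory include the weight decompositions of homotopy
automorphisms of Cirici and Saleh \cite{cirici-saleh} and the obstruction theory
of Magalh\~aes \cite{magalhaes}.

\section{Review of Rational Homotopy Automorphisms}\label{sec:review}

The results in this section are all known.

\subsection{Sullivan's groups}

Let $\cA_M$ be the commutative differential graded algebra (CDGA) of rational
polynomial forms on $M$, and let $\cM$ be its minimal model. For a field
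$k\supseteq\Q$, let $E_M(k)$ be the automorphism group of $\cA_M\otimes k$ in
the homotopy category of CDGAs. It is the quotient of $\Aut(\cM\otimes k)$ by
homotopy. By \cite[\S6]{sullivan}, $E_M$ is an affine algebraic group with Lie
algebra $H^0(\Der\cM)$, and the kernel $N_M$ of $E_M\to\Aut A$ is unipotent. A
self equivalence $\varphi$ of $M$ gives the element $(\varphi^{-1})^\ast$ of
$E_M(\Q)$.

A choice of Pontryagin cocycles on $B\mathrm{SO}(2n)$ makes $\cA_M$ a CDGA under
$\Q[p_1,\dots,p_n]$. The group $G_M$ consists of the orientation preserving
automorphisms of $\cA_M$ in the homotopy category of CDGAs under this ring. If
we represent the $p_j$ by cocycles in $\cM$, its elements are the homotopy
classes of pairs $(f,b)$, where
\begin{equation}\label{eqn:pairs}
f\in\Aut\cM,\quad b_j\in\cM^{4j-1},\quad f(p_j)=p_j+db_j,
\end{equation}
and $f$ fixes the orientation class. A diffeomorphism, together with its
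derivative, is a homotopy automorphism of $M$ over $B\mathrm{SO}(2n)$. This
defines $\rho:\G_M\to G_M(\Q)$. The kernel of $G_M\to E_M$ is $D_M$, and $U_M$
is the preimage of $N_M$.

Suppose that a diffeomorphism $\varphi$ is homotopic to the identity. A homotopy
$F$ gives an equivalence $\widehat F:M\times S^1\to M_\varphi$ with the mapping
torus, compatible with the Wang sequences. The {\em distortion} of $F$ is
$$
\widehat F^\ast p(M_\varphi)-p(M)\times1\in\bigoplus_jH^{4j-1}(M).
$$

\begin{theorem}[Sullivan {\cite[Thms.~10.3, 13.3]{sullivan}}; see
{\cite[\S\S5, 6]{hain}}]\label{thm:sullivan}
The homomorphisms $T_M\to U_M(\Q)$ and $\ho T_M\to N_M(\Q)$ have finite kernels,
and their images are lattices. The group $D_M$ is the quotient of
$\bigoplus_jH^{4j-1}(M)$ by the span of the distortions of the self homotopies
of $\id_M$. The mapping classes homotopic to the identity map, by their
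distortions, onto a lattice in $D_M$.
\end{theorem}

In particular, $U_M$ and $N_M$ are the unipotent completions of $T_M$ and
$\ho T_M$.

\subsection{Two models}\label{sec:models}

A {\em formality} of $M$ over $k$ is an isomorphism
$\cA_M\otimes k\cong A\otimes k$ in the homotopy category that induces the
identity on cohomology. There is one over $\Q$ by \cite{dgms} and
\cite[\S12]{sullivan}. A formality determines a section of $E_M\to\Aut A$. Two
formalities over $k$ differ by an element of $N_M(k)$, which conjugates one
section into the other.

Fix a rational formality, and let $t\in\mathbb G_m$ act on $A^q$ by $t^q$. Then
$$
\h_M:=\Lie N_M=\bigoplus_{s\ge1}\h_s,
$$
where $t$ acts on $\h_s$ by $t^{-s}$. This graded Lie algebra can be computed in
either of the following two ways \cite{schlessinger-stasheff,block-lazarev}.

The first uses the bigraded model \cite{halperin-stasheff}. The algebra
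$\cM=\Lambda(V_0\oplus V_1\oplus\cdots)$ has a second grading, the {\em lower
degree}, which $d$ decreases by 1. Its cohomology is concentrated in lower
degree 0. A derivation has level $s$ if it decreases lower degree by $s$, and
$\h_s$ is the level $s$ part of
$$
H^0(\Der\cM)\cong H^0(\Der(\cM,A)).
$$

The second uses the Lie algebra model $(\LL_M,\partial)$. This is the free
graded Lie algebra on the reduced homology of $M$, with $H_q(M)$ placed in
degree $q-1$. Its differential is quadratic and dual to the cup product, and
$H_{q-1}(\LL_M)=\pi_q(M)_\Q$. A derivation has level $s$ if it increases bracket
length by $s$, and $\h_s$ is the level $s$ part of $H_0(\Der\LL_M)$. Transposing
derivations gives the description by Harrison cochains.

We will also use Poincar\'e duality in the following form. Let $B$ be $\Q$ or
the subalgebra $\Q[\w]$ of $\cM$. The module of K\"ahler differentials
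$\Omega^1_{\cM/B}$ is semi-free, so there are quasi-isomorphisms
$$
\Der_B\cM\to\Hom_\cM(\Omega^1_{\cM/B},A)
\quad\text{and}\quad
\Omega^1_{\cM/B}\to A\otimes_\cM\Omega^1_{\cM/B}.
$$
Since $A$ is self dual, contraction followed by $\int_M$ induces an isomorphism
\begin{equation}\label{eqn:duality}
H^0(\Der_B\cM)\cong H^{2n}(\Omega^1_{\cM/B})^\vee.
\end{equation}
It pairs level $s$ with lower degree $s$.

\section{Johnson Homomorphisms from Mapping Tori}\label{sec:johnson}

The classical Johnson homomorphism can be read off from the cohomology ring of
the mapping torus \cite{johnson}. Kreck and Su \cite{kreck-su} and Hain
\cite[\S5]{hain} used mapping tori to extend the distortion to $T_M$ when the
Pontryagin classes are suitable polynomials in classes of degree 2. We remove
this hypothesis by showing that $\w$ splits the whole Wang sequence. The idea
behind the next lemma goes back to Blanchard \cite{blanchard} and Deligne
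\cite{deligne}.

\begin{lemma}\label{lem:lefschetz}
Every $\Q[\w]$-linear map $A\to A$ of negative degree is zero. If $L$ is a
vector space placed in degree 1, then every extension of graded $\Q[\w]$-modules
$$
0\to L\otimes A\to\tilde A\to A\to0
$$
has a unique splitting.
\end{lemma}

\begin{proof}
The module $A$ is a direct sum of cyclic modules, each with a generator
$a\in A^{n-k}$ and the single relation $\w^{k+1}a=0$. The first assertion holds
because $\w^{k+1}$ is injective in degrees $<n-k$. Since
$\w^{k+1}:A^{n-k-1}\to A^{n+k+1}$ is bijective, $a$ has exactly one lift to
$\tilde A$ that is killed by $\w^{k+1}$. This gives the second.
\end{proof}

If $\varphi$ represents an element of $\ho T_M$, its Wang sequence is a square
zero extension of graded commutative algebras
\begin{equation}\label{eqn:wang}
0\to\epsilon A\to\tilde A\to A\to0,
\end{equation}
where $\tilde A=H^\bdot(M_\varphi)$ and $\epsilon$ has degree 1. In any such
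extension $\w$ has a unique lift, as $A^1=0$. So there is a unique
$\Q[\w]$-linear splitting $\sigma$. Define $\int:\tilde A^{2n+1}\to\Q$ by
$\int\epsilon a=\int_Ma$.

\begin{definition}
Set $\tau_M(\varphi)(a,b,c)=\int\sigma(a)\sigma(b)\sigma(c)$. When $\varphi$ is
a diffeomorphism, define $\delta_M(\varphi)\in\bigoplus_jA^{4j-1}$ by
$$
\epsilon\,\delta_M(\varphi)=p(M_\varphi)-\sigma(p(M)).
$$
\end{definition}

\subsection{The distortion}

\begin{proposition}\label{prop:delta}
The function $\delta_M$ is a homomorphism on $T_M$. If $F$ is a homotopy from a
diffeomorphism $\varphi$ to the identity, then the distortion of $F$ is
$\delta_M(\varphi)$.
\end{proposition}

\begin{proof}
Consider a smooth $M$-bundle $Y$ over a wedge of circles $C$, with monodromy in
$T_M$. Then $H^\bdot(Y)$ is an extension of $A$ by $H^1(C)\otimes A$, and $\w$
lifts uniquely. Let $\sigma$ be the splitting given by
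Lemma~\ref{lem:lefschetz}. The total Pontryagin class of the vertical tangent
bundle differs from $\sigma(p(M))$ by an element of
$$
H^1(C)\otimes A=\Hom(\pi_1(C),A).
$$
Since $\sigma$ is unique, it commutes with pullback along loops in $C$. So this
homomorphism takes a loop to $\delta_M$ of its monodromy. Taking
$C=S^1\vee S^1$ proves the first assertion.

Uniqueness also gives $\widehat F^\ast\sigma(a)=a\times1$. The distortion of $F$
is therefore $\widehat F^\ast\big(p(M_\varphi)-\sigma(p(M))\big)$, and
$\widehat F^\ast$ is the identity on $\epsilon A$.
\end{proof}

\subsection{The cubic form}

Let $R=\Lambda V_0$ and let $I$ be the kernel of $R\to A$. Exactness of $\cM$ in
lower degree 1 shows that $I/I^2$ is the cokernel of
$A\otimes V_2\to A\otimes V_1$. So $\h_1$ is the degree $-1$ part of the
cokernel of $\Der(R,A)\to\Hom_R(I,A)$. This group classifies the extensions
(\ref{eqn:wang}); cf.\ \cite{lichtenbaum-schlessinger}. The class of an
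extension is found by lifting $R\to A$ to $\tilde A$ and restricting to $I$.

\begin{lemma}\label{lem:cubic}
Taking an extension (\ref{eqn:wang}) to the form
$\tau(a,b,c)=\int\sigma(a)\sigma(b)\sigma(c)$ defines an isomorphism
$\h_1\cong J_M$.
\end{lemma}

\begin{proof}
Write $\sigma(a)\sigma(b)=\sigma(ab)+\epsilon\phi(a,b)$. Under Poincar\'e
duality, the pairing $\int\sigma(a)\sigma(b)$ corresponds to a $\Q[\w]$-linear
endomorphism of $A$ of degree $-1$. It vanishes by Lemma~\ref{lem:lefschetz}.
Hence
\begin{equation}\label{eqn:phi}
\tau(a,b,c)=\int_M\phi(a,b)\,c.
\end{equation}
So $\tau$ determines the extension, and depends linearly on its cocycle $\phi$.
It is graded symmetric, and it satisfies condition (1) in the definition of
$J_M$ because $\phi(1,b)=\phi(\w,b)=0$.

Conversely, a graded symmetric $\tau$ that satisfies (1) defines, by
(\ref{eqn:phi}), a unital graded commutative product on $A\oplus\epsilon A$ for
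which the obvious splitting commutes with $\w$. Set
$$
\mu(a,b,c,d)=\tau(ab,c,d)+\tau(a,b,cd).
$$
Pairing the $\epsilon A$-components of $(ab)c$ and $a(bc)$ with $d$ gives
$\mu(a,b,c,d)$ and $(-1)^{|a|(|b|+|c|)}\mu(b,c,a,d)$. Now $\mu$ is always graded
symmetric in its first two and in its last two variables. These transpositions
and the 3-cycle generate the symmetric group. So the product is associative if
and only if (2) holds.
\end{proof}

We use this isomorphism to regard $J_M$ as an $S_M$-module that does not depend
on $\w$.

\begin{proposition}\label{prop:tau}
Up to a universal sign, $\tau_M(\varphi)$ is the component in $\h_1$ of
$\log\varphi^\ast\in\h_M$. In particular, $\tau_M$ is a homomorphism.
\end{proposition}

\begin{proof}
Represent $\varphi^\ast$ by $e^\theta$, where $\theta=\sum_{s\ge1}\theta_s$ and
$\theta_s\in\Der\cM$ is a cycle of level $s$. The mapping torus is a homotopy
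coequalizer, so it is modelled by
$$
\{a\in\Lambda(t,dt)\otimes\cM:\ a|_{t=1}=e^\theta(a|_{t=0})\}.
$$
The assignments $a\mapsto e^{t\theta}a$ and $\epsilon\mapsto dt$ define a CDGA
map from $(\Lambda(\epsilon)\otimes\cM,\,d+\epsilon\theta)$ to this algebra. As
$\theta$ is zero on cohomology, the map induces the identity on the outer terms
of (\ref{eqn:wang}). It is therefore a quasi-isomorphism.

The derivation $\theta$ kills $R$, so the inclusion of $R$ gives a lift
$R\to H^\bdot(M_\varphi)$. For $v\in V_1$, this lift takes the relation
$dv\in I$ to $-\epsilon[\theta_1v]$. So the class of the extension is
$-[\theta_1]$.
\end{proof}

\begin{remark}\label{rem:3folds}
Suppose that $n=3$. A form that satisfies (1) is supported in degrees $(2,2,3)$,
and (2) is then automatic. Since $\Sym^2A^2=I_M\oplus\w\cdot A^2$, we have
$$
J_M=\Hom(I_M,A^3)=\Hom(H_3(M),\Sym^2H_2(M)/\im\Delta).
$$
The generators of $\cM$ of degree 3 span $A^3\oplus I_M$, which is dual to
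$\pi_3(M)_\Q$. So the last proof identifies $\tau_M$, up to sign, with Hain's
homomorphism (\ref{eqn:hain}).

In higher dimensions $\tau_M$ sees more than the action on homotopy groups. Let
$C$ be a smooth cubic 3-fold and $0\ne z\in H^3(C)$. Write the model of $\P^2$
as $\Lambda(t,y)$ with $dy=t^3$. The automorphism $y\mapsto y+zt$ of the model
of $C\times\P^2$ is trivial on indecomposables. Its class in $\h_1$ is non-zero,
since a boundary $[d,\eta]$ takes $y$ to an exact element.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:delta}, every self homotopy of the identity has
distortion $\delta_M(\id)=0$. So $D_M=\bigoplus_jH^{4j-1}(M)$ by
Theorem~\ref{thm:sullivan}. The homomorphism $\delta_M$ extends to the unipotent
completion $U_M$. The extension is the identity on a lattice in $D_M$, and
therefore on $D_M$. Together with the projection in (\ref{eqn:extn}), it gives
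an isomorphism $U_M\cong D_M\times N_M$. This proves the assertions about $\u_M$
and the exact sequence.

The grading of $\h_M$ induces a grading of $H_1(\ho T_M;\Q)=H_1(\h_M)$. The
group $N_M$ acts trivially on this space. So the grading does not depend on the
formality, and $E_M$ acts through $\Aut A$. The cocharacter that defines the
grading is central in $\Aut A$, so the grading is $S_M$-invariant. Its first
piece is $\h_1\cong J_M$. Proposition~\ref{prop:tau} identifies the projection
onto this piece with $\tau_M$. \qed

\section{Proof of Theorem~\ref{thm:vanishing}}

Set $\kappa=\min(r-1,n/2)$ and $B=\Q[\w]$. Write $\cM=B\otimes\Lambda V'$, where
$V'$ is a bigraded complement of $\Q\w$ in the space of generators.

\begin{lemma}\label{lem:connectivity}
A non-zero element of $V'$ of lower degree $j$ has degree at least
$1+(j+1)\kappa$.
\end{lemma}

\begin{proof}
The quotient $\cM/\w\cM=\Lambda V'$ is a minimal algebra. The long exact
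sequence of multiplication by $\w$ shows that its cohomology consists of
$A/\w A$ in lower degree 0, and of the kernel of $\w$ on $A$, with degrees
raised by 1, in lower degree 1. Apart from the unit, the first lies in degrees
$\ge r$ by hypothesis. The second lies in degrees $\ge n+1$ by hard Lefschetz.

For $x$ of degree $q$ and lower degree $j$, set $\nu(x)=q-1-(j+1)\kappa$. We
have just shown that $\nu\ge0$ on the reduced cohomology of $\Lambda V'$. Also
$$
\nu(xy)=\nu(x)+\nu(y)+1+\kappa\quad\text{and}\quad\nu(dx)=\nu(x)+1+\kappa.
$$
Suppose that $v$ is a generator of least degree with $\nu(v)<0$. Then $dv$ is a
sum of products of two or more generators of smaller degree, and
$\nu(dv)<1+\kappa$. So $dv=0$. By minimality $v$ represents a non-zero
cohomology class, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:kappa}
If $s\ge1$ and $(s+2)\kappa>2n-2$, then $\h_s=0$.
\end{lemma}

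\begin{proof}
Let $\Omega^j$ be the algebraic $j$-forms of $\cM$ over $B$, bigraded so that
the de~Rham differential preserves both degrees. Subscripts will denote lower
degrees. Derivations of positive level kill $\w$. So, by (\ref{eqn:duality}), it
suffices to show that $H^{2n}(\Omega^1)_s=0$.

Let $Z^j\subseteq\Omega^j$ be the kernel of the de~Rham differential. Since
$\cM$ is a free $B$-algebra, the Poincar\'e lemma gives $Z^1\cong\cM/B$ and
exact sequences of complexes
$$
0\to Z^j\to\Omega^j\to Z^{j+1}\to0.
$$
Both $H^{2n}(\cM)_s$ and $H^{2n+1}(B)$ vanish, so $H^{2n}(Z^1)_s=0$. Thus
$H^{2n}(\Omega^1)_s$ injects into $H^{2n}(Z^2)_s$.

The complex $\Omega^j$ is quasi-isomorphic to $A\otimes_\cM\Omega^j$. By
Lemma~\ref{lem:connectivity}, the part of the latter of lower degree $t$ lies in
degrees $\ge j+(t+j)\kappa$. Hence $H^q(\Omega^j)_t=0$ whenever $j\ge2$,
$t\ge s$ and $q\le2n$. So the connecting homomorphisms
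$$
\cdots\to H^{2n-2}(Z^4)_{s+2}\to H^{2n-1}(Z^3)_{s+1}\to H^{2n}(Z^2)_s
$$
are all surjective. Their sources eventually lie in negative degree and vanish.
\end{proof}

Now suppose that $(s+2)(r-1)>2n-2$. Lemma~\ref{lem:kappa} gives $\h_s=0$ if
$\kappa=r-1$, and also if $\kappa=n/2$ and $s\ge2$. It remains to treat $s=1$,
where the hypothesis reads $3r>2n+1$. Let $\tau\in J_M$. Taking $a=\w$ in
condition (2) shows that $\tau(\w b,c,d)=\tau(b,\w c,d)$. So
$\tau(\w^i,c,d)=\tau(1,\w^ic,d)=0$. It follows that $\tau$ vanishes unless each
of its arguments has degree $\ge r$. Their degrees add up to $2n+1$, so
$\tau=0$.

The three consequences follow from Theorems \ref{thm:main} and
\ref{thm:sullivan}. For the first, take $r=2$. \qed

\section{Threefolds and Extremal Examples}

\subsection{Cyclic derivations}

Let $\ww$ be the generator of $\LL_M$ given by the fundamental class. Let $\sH$
be the span of the generators of smaller degree. The tensor
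$\partial\ww\in[\sH,\sH]$ is non-degenerate. Its inverse is a pairing
$\langle\ ,\ \rangle$ on $\sH$ that agrees with the intersection pairing up to
signs. Call a derivation {\em special} if it preserves $\LL(\sH)$ and kills
$\ww$ and $\partial\ww$.

Regard $\LL(\sH)$ as a subspace of the tensor algebra. Given
$\alpha,\beta\in\LL(\sH)$, form the sum of the cyclic rotations of the tensor
$\alpha\beta$, with Koszul signs. Let $\Theta(\alpha,\beta)$ be the derivation
that kills $\ww$ and takes $v\in\sH$ to the contraction of the last factor of
this sum with $v$. It has degree $|\alpha|+|\beta|-(2n-2)$. We use the following
standard facts, due to Kontsevich \cite{kontsevich}; see also
\cite{berglund-madsen}.

The $\Theta(\alpha,\beta)$ are special derivations of $\LL_M$, and they span the
special derivations. The pairing $\Theta$ is graded symmetric, and
$\Theta([\alpha,\beta],\gamma)=\Theta(\alpha,[\beta,\gamma])$. If $\theta$ is
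special or $\theta=\partial$, then
\begin{equation}\label{eqn:natural}
[\theta,\Theta(\alpha,\beta)]
=\pm\Theta(\theta\alpha,\beta)\pm\Theta(\alpha,\theta\beta).
\end{equation}

In particular, $\Theta(\alpha,\beta)$ is a cycle when $\alpha$ and $\beta$ are.
Suppose that $v,v'\in H_n(M)$ and that $\beta,\beta'$ are brackets of $n-1$
elements of $H_2(M)$. As $n\ge3$, the space $H_2(M)$ pairs trivially with itself
and with $H_n(M)$. So $\Theta(v,\beta)$ kills $H_2(M)$, and
\begin{equation}\label{eqn:glue}
\Theta(v,\beta)v'=\pm\langle v,v'\rangle\beta,\qquad
[\Theta(v,\beta),\Theta(v',\beta')]=\pm\langle v,v'\rangle\Theta(\beta,\beta').
\end{equation}

\begin{lemma}\label{lem:normal}
If $\theta$ has positive level and $\theta\ww\in\LL(\sH)$, then $\theta$ differs
by a boundary from a derivation that kills $\ww$. Every element of $\h_M$ is
represented by a special cycle.
\end{lemma}

\begin{proof}
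The element $\theta\ww$ lies in $[\LL(\sH),\sH]$. Since $\partial\ww$ is
non-degenerate, it equals $\eta(\partial\ww)$ for some derivation $\eta$ of
$\LL(\sH)$. Set $\eta\ww=0$. Then $[\partial,\eta]\ww=\pm\theta\ww$. A
derivation of degree 0 and positive level maps all generators into $\LL(\sH)$,
for reasons of degree. If it is a cycle and kills $\ww$, it also kills
$\partial\ww$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:3folds}}

Let $n=3$ and write $H_q$ for $H_q(M)$. A special derivation of level 2 and
degree 0 is a sum of $\Theta(\alpha,\beta)$ with
$\alpha,\beta\in[H_2,H_2]=\Sym^2H_2$. All of these are cycles. The
$\mathrm{GL}(H_2)$-module $\Sym^2\Sym^2H_2$ is the sum of $\Sym^4H_2$, which is
spanned by the squares of the $[e,e]$, and at most one other irreducible module.
Rotating a word of four odd letters introduces the sign $-1$. So
$\Theta([e,e],[e,e])=0$, while $\Theta([e,e],[e',e'])\ne0$ if $e$ and $e'$ are
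independent. Thus the space of special cycles of level 2 and degree 0 is
$\Sym^2\Sym^2H_2/\Sym^4H_2$.

Suppose that such a cycle equals $[\partial,\eta]$, where $\eta$ has level 1 and
degree 1. Then $\eta\ww\in[e,\ww]+\LL(\sH)$ for some $e\in H_2$. After
subtracting the cycle $\operatorname{ad}e$ and applying Lemma~\ref{lem:normal},
we may assume that $\eta\ww=0$. Since $[\partial,\eta]\ww=0$, the derivation
$\eta$ is then special. So it is a sum of cycles $\Theta(z,[z',e])$ with
$z,z'\in H_3$, and of terms $\Theta(f,\beta)$ with $f\in H_4$ and
$\beta\in\Sym^2H_2$. The boundary of the latter is
$\pm\Theta(\partial f,\beta)$. Therefore
$$
\h_2=\Sym^2\big(\Sym^2H_2/\im\Delta\big)\big/\im\Sym^4H_2=K_M^\vee.
$$

If $b_3>0$, then (\ref{eqn:glue}) shows that $\h_2=[\h_1,\h_1]$. If $b_3=0$,
then $D_M$ and $\h_1$ vanish. The corollary now follows from Theorems
\ref{thm:main} and \ref{thm:vanishing} and Remark~\ref{rem:3folds}. \qed

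\begin{example}
Let $M$ be the blow-up of $\P^3$ at three points. The hyperplane class $x_0$ and
the exceptional classes $x_1,x_2,x_3$ have pairwise products zero. So
$(x_0x_1)(x_2x_3)-(x_0x_2)(x_1x_3)$ is a non-zero element of $K_M$. Thus
$H_1(T_M;\Q)\ne0$, although $D_M=J_M=0$.
\end{example}

\subsection{Detecting cycles}

Let $\theta$ be a derivation of $\LL_M$ of level $k-1$. Its restriction to the
generators has a transpose, which we write as
$(x_1,\dots,x_k)\mapsto\theta\{x_1,\dots,x_k\}$ for $x_i\in A^{>0}$. The
transpose of $\partial$ is the cup product up to sign. Consequently
\begin{multline}\label{eqn:hochschild}
[\partial,\theta]\{x_0,\dots,x_k\}=\pm x_0\,\theta\{x_1,\dots,x_k\}\\
+\sum_i\pm\theta\{x_0,\dots,x_ix_{i+1},\dots,x_k\}
\pm\theta\{x_0,\dots,x_{k-1}\}\,x_k.
\end{multline}
More generally, $[\theta,\theta']\{x_1,x_2,\dots\}$ is a signed sum of terms in
which one of the two derivations is applied to a string of consecutive $x_i$,
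and the result is substituted into the other.

\begin{lemma}\label{lem:chi}
Suppose that $x_0,\dots,x_k\in A^{>0}$ satisfy $x_ix_j=0$ for $i\ne j$, and that
$\ee_0,\dots,\ee_k\in\sH$ satisfy $x_i(\ee_j)=\delta_{ij}$. Set
$\ee_{i,j}=[\ee_i,[\ee_{i+1},\dots[\ee_{j-1},\ee_j]\dots]]$. Then the functional
$$
\chi(\theta)=\int_Mx_0\,\theta\{x_1,\dots,x_k\}
$$
vanishes on boundaries, and $\chi\big(\Theta(\ee_{0,i},\ee_{i+1,k})\big)=\pm1$
for $0\le i<k$.
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{eqn:hochschild}). Up to sign, the value
in the second is the coefficient of $\ee_1\cdots\ee_k\ee_0$ in the sum of the
rotations of $\ee_{0,i}\,\ee_{i+1,k}$. The only monomial of this product that
contributes is $\ee_0\ee_1\cdots\ee_k$, and it has coefficient 1.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}(1)}

First suppose that $s$ is $2n-4$ or $2n-5$. In the first case set $Z=\P^n$. In
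the second set $Z=C\times\P^{n-3}$, where $C$ is a smooth cubic 3-fold. In both
cases,
\begin{equation}\label{eqn:socle}
\text{no non-zero class in $H^{\le s+1}(Z)$ is annihilated by $H^2(Z)$.}
\end{equation}
Let $M$ be the blow-up of $Z$ at $k=s+1$ points, with exceptional classes
$x_1,\dots,x_k$. In degrees strictly between 0 and $2n$, the ring $A$ is the
direct sum of $H^\bdot(Z)$ and the lines spanned by the powers of the $x_i$.
Each $x_i$ annihilates $H^{>0}(Z)$ and the other $x_j$.

Choose a non-zero $x_0\in H^{2n-s-2}(Z)$, and dual classes $\ee_0,\dots,\ee_k$.
These lie in $H_2(M)$ or $H_3(M)$, so they are cycles. By Lemma~\ref{lem:chi},
applied to $\Theta(\ee_0,\ee_{1,k})$, the functional $\chi$ is non-zero on
$\h_s$. To see that it vanishes on $[\h_M,\h_M]_s$, it suffices to prove the
following claim: {\em a cycle $\theta$ of degree 0 and level $\ell$, where
$1\le\ell<s$, can be changed by a boundary so that all of the classes}
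$$
c_i=\theta\{x_i,\dots,x_{i+\ell}\}\in A^{\ell+2},\qquad1\le i\le k-\ell,
$$
{\em vanish.}

If $y\in A^2$ and $yx_i=0$, then (\ref{eqn:hochschild}), applied to
$(y,x_i,\dots,x_{i+\ell})$, shows that $yc_i\in x_{i+\ell}A$. This class has
degree $\ell+4<2n$. Taking $y\in H^2(Z)$ and using (\ref{eqn:socle}), we see
that $c_i$ has no component in $H^\bdot(Z)$. Taking $y=x_j$ with $j\ge1$ and
$j\ne i,i+\ell$, we see that it involves no power of $x_j$. So $c_i=0$ when
$\ell$ is odd. When $\ell=2m$, we have
$$
c_i=\lambda_ix_i^{m+1}+\mu_ix_{i+\ell}^{m+1}
$$
for some rational numbers $\lambda_i$ and $\mu_i$. Set these equal to zero when
$i$ is out of range.

Given classes $a_j\in A^\ell$ for $1\le j\le k-\ell+1$, define a derivation
$\eta$ of degree 1 and level $\ell-1$ on generators by
$\eta(v)=\sum_ja_j(v)\,\ee_{j,j+\ell-1}$. Then
$\eta\{x_j,\dots,x_{j+\ell-1}\}=\pm a_j$, so that
$$
[\partial,\eta]\{x_i,\dots,x_{i+\ell}\}=\pm x_ia_{i+1}\pm a_ix_{i+\ell}.
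$$
Take $a_j=\pm\lambda_{j-1}x_{j-1}^m\pm\mu_jx_{j+\ell}^m$. Each $\lambda_i$ and
$\mu_i$ contributes to only one of these expressions, so the signs can be chosen
to make the right-hand side equal to $c_i$ for all $i$. This proves the claim.

Every $s\ge1$ is $2n'-4$ or $2n'-5$ for some $n'\ge3$, and $n'\le n$ if
$s\le2n-4$. So the general case follows from the next lemma. \qed

\begin{lemma}
There is a surjection of graded Lie algebras $\h_{M\times\P^l}\to\h_M$.
\end{lemma}

\begin{proof}
The bigraded model of the product is $\cM\otimes\Lambda(t,y)$, where
$dy=t^{l+1}$ and $y$ has lower degree 1. A cycle of positive level is the sum of
a cycle $\theta'$ that kills $t$ and $y$, and a cycle $\theta''$ that kills
$\cM[t]$ and takes $y$ into $R[t]$, where $R=\Lambda V_0$. As a bigraded
complex, $\Lambda(t,y)$ is the sum of the span of $1,\dots,t^l$ and a
contractible complex. So we may assume that $\theta'=\sum_it^i\theta_i$, where
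the $\theta_i\in\Der\cM$ are cycles of positive level. These kill $R[t]$. It
follows that derivations of the second type commute with those of both types.
The map $\theta\mapsto\theta_0$, which is induced by $t,y\mapsto0$, is therefore
a surjective Lie algebra homomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}(2)}

Let $Y_2$ be the blow-up of $\P^2$ at $2n-2$ points, with exceptional classes
$x_0,\dots,x_{2n-3}$ and dual homology classes $\ee_i$. For $m\ge3$, let $Y_m$
be a double cover of $Y_m'=Y_{m-1}\times\P^1$ branched along a smooth, very
ample divisor of large degree.

The ramification divisor is ample, is fixed by the covering involution, and is
isomorphic to the branch divisor. The Lefschetz hyperplane theorem therefore
implies that $Y_m$ is simply connected and that the involution acts trivially on
$H_q(Y_m)$ for $q<m$. By duality, the same holds for $q>m$. So
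$$
H_\bdot(Y_m)=H_\bdot(Y_m')\oplus P_m,
$$
where the anti-invariant part $P_m$ lies in degree $m$. The Euler characteristic
of the branch divisor is unbounded as its degree grows, so we may assume that
$P_m\ne0$. The pairing on $P_m$ is non-degenerate.

The product of an anti-invariant cohomology class and an invariant class of
positive degree is zero. So, if primes refer to $Y_m'$, the Lie algebra model of
$Y_m$ has $\sH=\sH'\oplus P_m$. The differential on $\sH'$ is that of $Y_m'$,
the elements of $P_m$ are cycles, and $\partial\ww$ is the sum of a multiple of
$\partial\ww'$ and an element of $[P_m,P_m]$. Hence a special cycle for $Y_m'$,
extended by zero on $P_m$, is a special cycle for $Y_m$. This extension
preserves brackets. We pull the $x_i$ back to $Y_m$, and we transport the
$\ee_i$ along $H_2(Y_{m-1})\subset H_2(Y_m')=H_2(Y_m)$.

Let $L^\bdot$ denote the lower central series. We claim that
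\begin{equation}\label{eqn:claim}
\Theta(v,\beta)\in L^{m-2}\h_{Y_m}
\end{equation}
for all $v\in P_m$ and all brackets $\beta=\ee_{i,j}$ of length $m-1$. This is
clear when $m=3$. Assume it for $m$. Let $[\ee,\beta]$ be one of the brackets
$\ee_{i,j}$ of length $m$, and let $u\in P_{m+1}$.

Choose $v,v'\in P_m$ with $\langle v,v'\rangle=1$. By (\ref{eqn:glue}),
$\Theta(v,\beta)$ takes the Whitehead product $[\ee,v']$ to $\pm[\ee,\beta]$.
Apply the homomorphism $N_{Y_m}\to N_{Y'_{m+1}}$ given by $f\mapsto f\times\id$.
We obtain an element $\theta$ of $L^{m-2}\h_{Y'_{m+1}}$ and a decomposable cycle
$\gamma$ of degree $m$ in the model of $Y'_{m+1}$ such that
$$
\theta\gamma=\pm[\ee,\beta]+\partial\gamma_1
$$
for some $\gamma_1$. For reasons of degree, $\gamma$ and $\gamma_1$ lie in
$\LL(\sH')$. By Lemma~\ref{lem:normal}, we can represent $\theta$ by a sum of
brackets of $m-2$ special cycles. Extending these by zero gives
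$\tilde\theta\in L^{m-2}\h_{Y_{m+1}}$. By (\ref{eqn:natural}),
$$
[\tilde\theta,\Theta(u,\gamma)]=\pm\Theta(u,\theta\gamma)
=\pm\Theta(u,[\ee,\beta])\pm[\partial,\Theta(u,\gamma_1)].
$$
This proves (\ref{eqn:claim}) for $m+1$.

Now take $M=Y_n$. By (\ref{eqn:glue}) and (\ref{eqn:claim}), the class of
$\Theta(\ee_{0,n-2},\ee_{n-1,2n-3})$ lies in
$[L^{n-2}\h_M,L^{n-2}\h_M]\subseteq L^{2n-4}\h_M$. It is non-zero by
Lemma~\ref{lem:chi}. \qed

\section{Hodge Theory}

We first put a MHS on $E_Z$ for any simply connected compact K\"ahler manifold
$Z$, and find a faithful representation of $E_Z$ of geometric origin. We then
recover $G_M$ from the homotopy automorphisms of a projective bundle over $M$.

\subsection{Representations of $E_Z$}

Let $\cE(Z)$ be the complex de~Rham algebra, and let $d'$ be the $(1,0)$ part of
its differential. By \cite{dgms}, the maps
\begin{equation}\label{eqn:zigzag}
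\cE(Z)\longleftarrow\ker d'\longrightarrow H^\bdot(Z;\C)
\end{equation}
are filtered quasi-isomorphisms for the Hodge filtrations. They give a formality
over $\C$ that is natural for holomorphic maps. The torus $\T=(\C^\ast)^2$ acts
on $H^{p,q}(Z)$ by $z_1^pz_2^q$. The formality lifts this action to a
homomorphism $h_Z:\T\to E_Z(\C)$.

Let $E$ be a finite product of groups $E_Z$, and let $h:\T\to E(\C)$ be the
product of the $h_Z$. If $V$ is a representation of $E$ over $\Q$, then $h$
defines a bigrading $V_\C=\bigoplus V^{p,q}$. Set
$$
W_m=\bigoplus_{p+q\le m}V^{p,q}\quad\text{and}\quad
F^m=\bigoplus_{p\ge m}V^{p,q}.
$$

\begin{lemma}\label{lem:mhs}
These filtrations define a MHS on $V$. A rational subspace whose
complexification is $\T$-stable is a sub-MHS. Rational $\T$-equivariant maps
between the resulting subquotients are morphisms of MHS.
\end{lemma}

\begin{proof}
Rational formalities give a second lift $h_0$, which makes $V$ a direct sum of
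rational pure Hodge structures. We have $h=uh_0u^{-1}$, where $u$ lies in the
product of the $N_Z(\C)$. The Lie algebra of this group has negative weights
under $h_0$. So $u$ preserves the weight filtration of $h_0$ and acts trivially
on its graded quotients. Hence $h$ and $h_0$ define the same weight filtration
and the same bigrading of $\Gr^WV_\C$. This proves the first assertion.

On a $\T$-stable rational subspace $V'$, both induced filtrations are split by
the bigrading. The space $\Gr^WV'$ is a rational bigraded subspace of $\Gr^WV$,
and so a Hodge substructure. The remaining assertions follow.
\end{proof}

\subsection{A faithful representation}

Let $d=\dim_\C Z$ and index the coordinates of $Z^{2d}$ by $\Z/2d$. Let
$Y\subset Z^{2d}$ be the union of the diagonals $z_i=z_{i+1}$. Set
$$
V_Z=H^\bdot(Z)\oplus H^\bdot(Z^{2d},Y).
$$
This is a cyclic variant of Beilinson's construction
\cite[\S3]{deligne-goncharov}. The relation between derivations and free loops
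used in the next proof is due, for higher homotopy groups, to F\'elix and Thomas
\cite{felix-thomas}.

\begin{lemma}\label{lem:faithful}
The action of the diffeomorphisms of $Z$ on $V_Z$ comes from a faithful
representation of $E_Z$. The MHS of Lemma~\ref{lem:mhs} on $V_Z$ is Deligne's,
and that on $\pi_q(Z)_\Q$ is the usual one.
\end{lemma}

\begin{proof}
For $T\subseteq\Z/2d$, the locus where $z_i=z_{i+1}$ for all $i\notin T$ is a
product of $\max(|T|,1)$ copies of $Z$. For a CDGA $\cB$, let $C(\cB)$ be the
total complex of the corresponding cube $T\mapsto\cB^{\otimes\max(|T|,1)}$.
Deleting an element of $T$ multiplies two cyclically adjacent factors if
$|T|>1$, and is the identity if $|T|=1$. By K\"unneth and Mayer--Vietoris,
$C(\cA_Z)$ naturally computes $H^\bdot(Z^{2d},Y)$. The functor $C$ preserves
quasi-isomorphisms, so $E_Z$ acts on $V_Z$. The action is algebraic, as it can
be computed from the minimal model.

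Deligne's MHS \cite{deligne:hodge3} is computed by $C(\cE(Z))$. The Hodge
filtration comes from that of $\cE(Z)$, and the weight filtration is, up to a
shift, the filtration by $|T|$. The maps (\ref{eqn:zigzag}) induce filtered
quasi-isomorphisms for each of them. On the cohomology of $C(H^\bdot(Z;\C))$
both are split by $\T$. So the two MHSs agree. The same argument applies to the
bar construction, which defines the MHS on homotopy groups \cite{hain:dht}.

It remains to prove faithfulness. List the elements of $T\ne\emptyset$ in
increasing order in $\{0,\dots,2d-1\}$. This identifies the summand indexed by
$T$ with the Hochschild chains of $\cB$ of length $|T|-1$, and the deletion maps
with the Hochschild face maps. Sending the summand $T=\emptyset$ to zero, we get
a natural chain map from a shift of $C(\cB)$ to the Hochschild complex of $\cB$.
We grade the latter by internal degree minus length.

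We claim that this map is surjective on cohomology in degree $2d-1$ when
$\cB=\cA_Z$. By formality we may take $\cB=H^\bdot(Z)$. Since $\cB^1$ and
$\cB^{2d-1}$ vanish, the normalized complex shows that only the lengths
$1\le q\le2d-1$ contribute. As in any simplicial vector space, a homology class
of length $q$ is represented by a chain all of whose faces vanish. Placed in any
one summand with $|T|=q+1$, this chain is a cycle of $C(\cB)$. The claim
follows.

Let $\cM$ be the minimal model of $Z$. By the Hochschild--Kostant--Rosenberg
theorem for free CDGAs \cite[\S5.4]{loday}, $H^{2d}(\Omega^1_{\cM/\Q})$ is a
natural summand of the Hochschild homology of $\cM$ in degree $2d-1$. So it is a
quotient representation of $V_Z$. The kernel of $E_Z\to\Aut V_Z$ lies in $N_Z$,
and (\ref{eqn:duality}) is $N_Z$-equivariant. So the kernel acts trivially on
$\Lie E_Z$. Its Lie algebra therefore commutes with the grading element of
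$\Lie E_Z$, which acts invertibly on $\h_Z$. Being unipotent, the kernel is
trivial.
\end{proof}

\subsection{Distortion and projective bundles}

Let $\pi:X\to M$ be the bundle of lines in the sum of the holomorphic tangent
and cotangent bundles. Then $X$ is a simply connected compact K\"ahler manifold.
A hermitian metric, which is unique up to homotopy, identifies $X$ with the
bundle of lines in $T_\R M\otimes\C$. So $\Diff^+M$ acts on $X$. Let
$\xi\in H^2(X)$ be the class of $\cO_X(1)$.

Represent the Chern classes of $T_\R M\otimes\C$ by the cocycles
$c_{2j}=(-1)^jp_j$ and $c_{2j-1}=0$. Define $\Ghat$ in the same way as $G_M$,
but with $c_1,\dots,c_{2n}$ in place of the $p_j$. Its elements are represented
by pairs $(f,b)$ with $f(c_i)=c_i+db_i$. Forgetting the $b_i$ with $i$ odd gives
a surjection $\Ghat\to G_M$. Setting them equal to zero gives a section, by
which we regard $\rho$ as a homomorphism to $\Ghat(\Q)$.

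\begin{proposition}\label{prop:bundle}
The group $\Ghat$ is isomorphic to the subgroup of $E_X\times E_M$ that consists
of the pairs $(g,f)$ such that
$$
g\circ\pi^\ast\simeq\pi^\ast\circ f,\quad g(\xi)=\xi,\quad
\text{and $f$ fixes the orientation class.}
$$
Under this isomorphism, $\rho$ is given by the action of $\Diff^+M$ on $X$ and
$M$. The kernel of $\Ghat\to E_M$ is $\bigoplus_iH^{2i-1}(M)$.
\end{proposition}

\begin{proof}
For a CDGA $\cB$ under $\Q[c_1,\dots,c_{2n}]$, set
$$
Q(\cB)=\cB\otimes\Lambda(\xi,y),\qquad d\xi=0,\qquad
dy=\xi^{2n}+\sum_{i=1}^{2n}c_i\xi^{2n-i}.
$$
This functor preserves quasi-isomorphisms. Choose forms $\xi$ and $y$ that
satisfy these equations on the universal projective bundle over
$B\mathrm{SO}(2n)$. Pulling them back gives a map $Q(\cA_M)\to\cA_X$. It is a
quasi-isomorphism by Leray--Hirsch, and it is natural for spaces over
$B\mathrm{SO}(2n)$. We obtain a homomorphism $\Ghat\to E_X\times E_M$ that is
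compatible with diffeomorphisms. The pair $(f,b)$ acts on $Q(\cM)$ by $f$ on
$\cM$ and by
$$
\xi\mapsto\xi,\qquad y\mapsto y+\sum_ib_i\xi^{2n-i}.
$$
So the image lies in the stated subgroup.

Conversely, let $(g,f)$ be in that subgroup. Since $\cM\to Q(\cM)$ is a
cofibration, we can represent $g$ by a map that restricts to $f$ on $\cM$. It
fixes $\xi$, as $Q(\cM)$ is zero in degree 1. For reasons of degree,
$g(y)=\lambda y+\sum b_i\xi^{2n-i}$ with $b_i\in\cM^{2i-1}$. Applying $d$ gives
$\lambda=1$ and $f(c_i)=c_i+db_i$. So $(g,f)$ is in the image.

The kernel of $\Ghat\to E_M$ is represented by pairs $(\id,b)$ in which the
$b_i$ are closed. Such a pair is trivial if the $b_i$ are exact. It acts on
$Q(\cM)$ as $\exp\theta_b$, where $\theta_b$ kills $\cM[\xi]$ and
$\theta_b(y)=\sum b_i\xi^{2n-i}$. Suppose that it is trivial in $E_X$, so that
$\theta_b=d\eta+\eta d$ for a derivation $\eta$ of degree $-1$. Then
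$\eta\xi=0$, and $\eta$ induces a derivation $A\to H^\bdot(X)$.

Now $H^\bdot(X)$ is a free $A$-module on $1,\dots,\xi^{2n-1}$. The components of
this derivation are derivations of $A$ of odd negative degree. They kill $\w$,
as $A^1=0$, and so they vanish by Lemma~\ref{lem:lefschetz}. Thus each
$\eta(c_i)$ is exact, and so is
$$
\sum b_i\xi^{2n-i}=d\eta(y)+\sum\eta(c_i)\xi^{2n-i}.
$$
Hence each $b_i$ is exact. This proves injectivity and the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hodge}}

Set $E=E_X\times E_M$. Fix $z\in\T$ and write $h(z)=(g,f)$ and
$\lambda=z_1z_2$. Since $\pi$ is holomorphic, $g\pi^\ast\simeq\pi^\ast f$. Also
$g(\xi)=\lambda\xi$, and $f$ rescales the orientation class. So
Proposition~\ref{prop:bundle} implies that $h(\T)$ normalizes $\Ghat_\C$.

As in the proof of that proposition, $g$ has a representative that restricts to
$f$ on $\cM_\C$ and satisfies $g(y)\in\lambda^{2n}y+\cM_\C[\xi]$. For closed
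$b_i$ we then have
$$
g\theta_bg^{-1}(y)=\sum_i\lambda^{-i}f(b_i)\,\xi^{2n-i}.
$$
So $\T$ acts on the kernel of $\Ghat\to E_M$ as it does on the Hodge structure
$\bigoplus_iH^{2i-1}(M)(i)$. In particular, it preserves the sum of the terms
with $i$ odd, which is the kernel of $\Ghat\to G_M$.

Let $E$ act on $\cO(E)$ by conjugation. We have shown that
$$
\cO(G_M)\hookrightarrow\cO(\Ghat)\twoheadleftarrow\cO(E)
$$
are rational $\T$-stable subquotients. Lemma~\ref{lem:mhs} gives each of them an
ind-MHS for which the Hopf algebra operations are morphisms. This defines the
MHS on $G_M$. It depends only on the complex manifold $M$.

\begin{proof}[Proof of (1)]
The homomorphisms $D_M\to G_M\to E_M\to\Aut\pi_q(M)_\Q$ are $\T$-equivariant. So
they are morphisms, by Lemmas \ref{lem:mhs} and \ref{lem:faithful}. The group
$D_M$ has weight $-1$, and $\Gr^W_{-s}\Lie N_M\cong\h_s$. The quotient
$\g_M/\u_M$ embeds in the degree 0 endomorphisms of $A$, so it has weight 0.
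\end{proof}

For the remaining parts we use three known results.
\begin{enumerate}
\item[(a)] The cohomology groups of a topologically locally trivial projective
family of pairs over $S$ form admissible variations of MHS \cite{saito}.
\item[(b)] Admissible variations are closed under tensor products, duals,
kernels and cokernels \cite{kashiwara}.
\item[(c)] Suppose that $\V$ is an admissible variation, and that the monodromy
of $\Gr^W\V$ factors through a representation of the Zariski closure of
$\pi_1(S,o)$ in $\Aut A$. Then the coaction $V_o\to V_o\otimes\cO(\cG)$ is a
morphism for the canonical MHS on $\cG$. See \cite{hain:malcev,hain:db}, and
\cite{jacobsen} for a tannakian construction of this MHS.
\end{enumerate}

\begin{lemma}\label{lem:sub}
Let $\V$ be an admissible variation whose monodromy preserves a lattice. If $\K$
is a local subsystem whose fibers are sub-MHSs, then $\K$ and $\V/\K$ are
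admissible.
\end{lemma}

\begin{proof}
Let $m$ be the rank of $\K$. The monodromy of $\Lambda^m\K$ is contained in
$\{\pm1\}$. If $k$ is a local flat generator, then $k\otimes k$ is a global flat
section. It is a Hodge class in every fiber, since it spans a sub-MHS. So
$v\mapsto(v\wedge k)\otimes k$ is a morphism from $\V$ to a Tate twist of
$\Lambda^{m+1}\V\otimes\Lambda^m\V$. Its kernel is $\K$. Now apply (b).
\end{proof}

\begin{proof}[Proof of (2)]
Let $V$ be the sum of $V_X\oplus V_M$ and its dual. By
Lemma~\ref{lem:faithful}, it is a faithful representation of $\Ghat$. Its matrix
entries therefore define a surjection
\begin{equation}\label{eqn:entries}
\Sym^\bdot(V^\vee\otimes V)\to\cO(\Ghat).
\end{equation}
This is $\T$-equivariant, so it is a morphism of MHS.

Carry out these constructions in the family. By (a) and
Lemma~\ref{lem:faithful}, the MHSs $V$ are the fibers of an admissible variation
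$\V$, and its monodromy preserves a lattice. By Proposition~\ref{prop:bundle},
the monodromy is the composite $\pi_1(S,o)\to\G_M\to\Ghat(\Q)\to\Aut V$. The
kernel of (\ref{eqn:entries}) and the preimage of $\cO(G_M)$ depend only on the
smooth manifold $M$, so they form local systems. Their fibers are sub-MHSs.
Intersect them with $\Sym^{\le m}(\V^\vee\otimes\V)$ and apply
Lemma~\ref{lem:sub}. The quotients are admissible variations whose direct limit
over $m$ has fibers $\cO(G_{M_b})$.
\end{proof}

\begin{proof}[Proof of (3)]
The Zariski closure of the image of $\pi_1(S,o)$ in $G_M$ is an extension of its
Zariski closure in $\Aut A$ by a subgroup of $U_M$. This gives the homomorphisms
$\cG\to G_M\to\Ghat$. The group $U_M$ maps into $N_X\times N_M$, so it acts
trivially on $\Gr^WV$. By (c), the composite of (\ref{eqn:entries}) with
$\cO(\Ghat)\to\cO(\cG)$ is a morphism of MHS. Since (\ref{eqn:entries}) is a
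surjective morphism, and morphisms are strict, $\cO(\Ghat)\to\cO(\cG)$ is a
morphism. So is its restriction to $\cO(G_M)$.
\end{proof}

The following example shows that $U_M$ cannot be replaced by the unipotent
radical of $G_M$ in Theorem~\ref{thm:hodge}.

\begin{example}\label{ex:radical}
Let $Z$ be the blow-up of $\P^2$ at two points. Choose a non-zero integral class
$f\in H^2(Z)$ with $f^2=0$, and let $t$ generate $H^2(\P^1;\Z)$. Let $L$ be the
line bundle on $Z\times\P^1$ with Chern class $f+t$, and set
$M=\P(L\oplus L^{-1})$. Then
$$
A=H^\bdot(Z)[t,\xi]/(t^2,\ \xi^2-2ft)\quad\text{and}\quad p(M)=p(Z)(1+8ft).
$$
Let $\theta$ be a derivation of $A$ of degree 0. The relations $t^2=0$ and
$f^2=0$ force $\theta t\in\Q t$ and $\theta f\in H^2(Z)$. The relation
$\xi^2=2ft$ then forces $\theta f\in\Q f$. So the line $\Q f\subset A^2$ is
invariant under the identity component of $G_M$.

The image of $G_M$ in $\Aut A$ contains the stabilizer of $f$ in
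$\mathrm{SO}(H^2(Z))$. This includes a unipotent element $g$ with
$f\in\im(g-1)$, so the line has no invariant complement. Hence the unipotent
radical of $G_M$ acts non-trivially on the pure Hodge structure $\pi_2(M)_\Q$.
Its weights cannot all be negative for any MHS on $G_M$ that is compatible with
this action.
\end{example}

\section{Open Problems}

We close with three matters that are not settled here.

\begin{question}
Theorem~\ref{thm:sharp} shows that the bound of Theorem~\ref{thm:vanishing} is
attained when $r=2$. Is it attained for each $r\ge3$?
\end{question}

\begin{problem}
Determine the lattice $(\delta_M,\tau_M)(T_M)$ and the torsion subgroup of $T_M$
when $n\ge4$.
\end{problem}

\begin{problem}
The weight $-1$ part of the variation in Theorem~\ref{thm:hodge} should be
governed by normal functions. Express these as Abel--Jacobi invariants of cycles
built from the Chern classes of $M$ and the small diagonal of $M^3$.
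\end{problem}

\end{document}
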